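\documentclass[12pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\bB}{{\mathbb S}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\z}{\zeta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of the weighted corona theorem]
{A short proof of the corona theorem in weighted Hardy and Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
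\subjclass[2020]{32A35, 32A37, 32A26}

\begin{document}

\begin{abstract}
We give a short proof of the corona theorem of Cascante, F\`abrega and Ortega
for weighted Hardy spaces and Morrey spaces on the ball. An ordinary
differential equation along the radii produces a smooth solution whose
$\bar\p$ satisfies a Carleson condition. Berndtsson's division formula turns it
into one linear solution operator, which is dominated by positive operators and
is therefore bounded on all these spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be the unit ball of $\C^n$, $n\ge1$, let $\bB=\p\B$, and let $\nu$ and
$\sigma$ be the normalized Lebesgue measures on these sets. Given
$g=(g_1,\dots,g_m)$ with $g_j\in H^\infty$, put
$\M_g(f_1,\dots,f_m)=g_1f_1+\dots+g_mf_m$. The corona problem for a space $X$
of holomorphic functions asks whether $\M_g:X^m\to X$ is onto when
\begin{equation}\label{eqn:corona}
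\inf\{|g(z)|:\ z\in\B\}>0 .
\end{equation}
For the Hardy spaces $H^p$ the answer is affirmative; see \cite{Va}, \cite{Am},
\cite{An} and \cite{AC1,AC2}. The recent paper \cite{Xi} treats unweighted
$H^p$, $p\le2$, on pseudoconvex domains with $\mathcal C^2$ boundary.

We consider two scales of spaces. If $1<p<\infty$ and $\theta$ is a weight in
the Muckenhoupt class $\A_p$ of $\bB$, then $H^p(\theta)$ is the space of
holomorphic functions with
$$\|f\|_{H^p(\theta)}^p=\sup_{0<r<1}\int_\bB|f(r\z)|^p\theta(\z)\,d\sigma(\z)<\infty .$$
If $0<s<n/p$, the Morrey space $HM^{p,s}$ is formed by the $f\in H^p$ whose
boundary values $f^*$ satisfy
$$\|f\|_{M^{p,s}}^p=\sup_{\z\in\bB,\ \ell>0}\ \ell^{sp-n}\int_{I_{\z,\ell}}|f^*|^p\,d\sigma<\infty,$$
where $I_{\z,\ell}=\{\eta\in\bB:|1-\ip\eta\z|<\ell\}$. Our purpose is to give a
simpler proof of the following result of Cascante, F\`abrega and Ortega
\cite{CFO}.

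\begin{thm}\label{thm:main}
For $g_1,\dots,g_m\in H^\infty$ the following are equivalent.
\begin{enumerate}
\item Condition \eqref{eqn:corona} holds.
\item $\M_g:H^p(\theta)^m\to H^p(\theta)$ is onto for all $1<p<\infty$ and all $\theta\in\A_p$.
\item $\M_g:H^p(\theta)^m\to H^p(\theta)$ is onto for some $1<p<\infty$ and some $\theta\in\A_p$.
\item $\M_g:(HM^{p,s})^m\to HM^{p,s}$ is onto for all $1<p<\infty$ and all $0<s<n/p$.
\item $\M_g:(HM^{p,s})^m\to HM^{p,s}$ is onto for some $1<p<\infty$ and some $0<s<n/p$.
\end{enumerate}
When they hold, there is a single linear operator $\T_g$, defined on $H^1$, such
that $\M_g\T_gf=f$ and $\T_g:X\to X^m$ is bounded for each of the above spaces $X$.
\end{thm}

The proof in \cite{CFO} starts from the smooth solution $G=\bar g/|g|^2$ of
$\sum g_jG_j=1$, for which only the \emph{square} of $\bar\p G$ satisfies a
Carleson condition. It corrects $G$ through the Koszul complex. The first
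correction is estimated by Wolff's method and weighted Littlewood--Paley theory,
and the others by composing the normal and tangential parts of
$\bar\p$-kernels. This settles $H^2(\theta)$, and two extrapolation theorems
give the remaining spaces. For unweighted $H^p$, Andersson and Carlsson
\cite{AC1} use instead the division formula of Berndtsson \cite{Be}, which they
estimate by means of a $T1$-theorem of Christ and Journ\'e.

We also use Berndtsson's formula, but with a function $G$ for which $\bar\p G$
\emph{itself} satisfies a Carleson condition. After one integration by parts,
every term can then be estimated by its modulus. The outcome is the inequality
\begin{equation}\label{eqn:key}
\int_\bB|\T_gf(r\z)|\,\psi(\z)\,d\sigma(\z)\le C\int_\bB Mf^*\,M\psi\,d\sigma,
\qquad \psi\ge0,\quad 0<r<1,
\end{equation}
where $M$ is the Hardy--Littlewood maximal operator. No $\bar\p$-equation is
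solved, and we need no Koszul complex, singular integral, weighted square
function or extrapolation theorem. The unweighted corona theorem is not assumed.
The number of generators plays no role, and the weights enter only through the
boundedness of $M$.

The idea of starting from such a $G$ belongs to Carleson \cite{Ca} and
H\"ormander \cite{Ho}, and Varopoulos \cite{Va} pursued it in several variables.
We obtain $G$ from a version for the ball of the $\e$-approximation theorem of
Varopoulos, Garnett and Dahlberg (see \cite[Chapter VIII]{Ga} and \cite{Da}).
That theorem is usually proved by stopping time constructions, as in \cite{Da},
\cite{HMM} and \cite{HR}. The main simplification of this paper is to replace
them by a scalar differential equation and an energy identity
(Proposition~\ref{prop:approx}). The equation is a smoothed form of the play
operator of hysteresis theory \cite{KP}, and the identity is an analogue of
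Doob's upcrossing argument. We have not seen them used for this purpose before.

The scheme of the proof is
\begin{center}
(i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i)\qquad and\qquad
(i) $\Rightarrow$ (iv) $\Rightarrow$ (v) $\Rightarrow$ (i),
\end{center}
where the two middle implications are trivial. Section~\ref{sect:prelim} lists
the textbook facts that we use, and Section~\ref{sect:carleson} constructs $G$.
The necessity of \eqref{eqn:corona} is shown in Section~\ref{sect:necessary}. In
Section~\ref{sect:division} we define $\T_g$ and prove \eqref{eqn:key}, from
which (ii) and (iv) are deduced in Section~\ref{sect:end}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notations}
We write $z\cdot w=\sum z_kw_k$, $\ip zw=z\cdot\bar w$, $D_k=\p/\p w_k$,
$\bar D_k=\p/\p\bar w_k$ and
$$\rho=\rho(w)=1-|w|^2,\qquad d\lambda=\rho^{-n-1}d\nu .$$
The constants implied by $\lesssim$ may depend on $n$ and on fixed data such as
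$g$, but not on $f$, $\psi$ or the points and radii involved. Recall that
$\sigma(I_{\z,\ell})\approx\ell^n$ for $\ell\le2$.

The Bergman length of $v\in\C^n$ at $w\in\B$ is given by
$$|v|_w^2=\frac{|v|^2}{\rho(w)}+\frac{|\ip vw|^2}{\rho(w)^2}.$$
For a smooth scalar or vector function $F$ we use the dual norms
$$|dF|_*(w)=\sup_{|v|_w\le1}|dF_w(v)|,\qquad
|\bar\p F|_*(w)=\sup_{|v|_w\le1}\Big|\sum_k\bar v_k\bar D_kF(w)\Big| .$$
The measure $\lambda$ and the norm $|dF|_*$ are invariant under automorphisms
of $\B$.

For $z,w\in\B$ we abbreviate
$$a=1-\ip zw,\qquad W=\rho(w)/a .$$
Since $\rho(w)\le2|a|$, $|z-w|^2\le2\Re a$ and $\ip{z-w}w=\rho(w)-a$, we have
\begin{equation}\label{eqn:W}
|W|\le2,\qquad |z-w|_w\le4/|W| .
\end{equation}

\subsection{Hardy spaces and the class $\A_p$}
The Poisson--Szeg\H o integral and the maximal function of $\psi$ are
$$\bP\psi(w)=\int_\bB\frac{\rho(w)^n\,\psi(\z)}{|1-\ip\z w|^{2n}}\,d\sigma(\z),\qquad
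M\psi(\eta)=\sup_{I\ni\eta}\frac1{\sigma(I)}\int_I|\psi|\,d\sigma,$$
where $I$ runs over the balls $I_{\z,\ell}$. A weight $\theta$ is in $\A_p$ if,
with $\theta'=\theta^{-p'/p}$,
$$\A_p(\theta)=\sup_I\frac1{\sigma(I)}\Big(\int_I\theta\,d\sigma\Big)^{1/p}
\Big(\int_I\theta'\,d\sigma\Big)^{1/p'}<\infty .$$
In that case $\theta'\in\A_{p'}$, with the same constant. We use the following
classical results.

\smallskip
(A) If $f\in H^1$, then $f=\bP f^*$, and so $|f|\lesssim\rho^{-n}\|f\|_{H^1}$.
If $\psi\ge0$, then $\bP\psi(w)\lesssim M\psi(\eta)$ whenever
$|1-\ip w\eta|\le3(1-|w|)$. See \cite[Chapter 5]{Ru}.

(B) There is $c=c(n)>0$ such that $f(z)=c\int_\B f\,W^{4n}\,d\lambda(w)$ for
$f\in H^1$. This is the weighted Bergman reproducing formula
\cite[Chapter 2]{Zh}.

(C) If $\theta\in\A_p$, then $M$ is bounded on $L^p(\theta)$, with a bound that
depends only on $n$, $p$ and an upper bound for $\A_p(\theta)$. This is
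Muckenhoupt's theorem; see \cite{Cal} for spaces of homogeneous type.

\smallskip
By H\"older's inequality, $H^p(\theta)$ and $HM^{p,s}$ embed continuously in
$H^1$. By Fatou's lemma they are complete, and
$\|f^*\|_{L^p(\theta)}\le\|f\|_{H^p(\theta)}$.

\section{Carleson measures and smooth solutions}\label{sect:carleson}

\subsection{Carleson measures}
Let $\hat I_{\z,\ell}=\{r\eta\in\B:\ \eta\in I_{\z,\ell},\ r\ge0,\ 1-r<\ell\}$.
We call a function $\kappa\ge0$ on $\B$ a \emph{Carleson density} if
$\kappa\,d\nu/\rho$ is a Carleson measure, that is, if
$$\|\kappa\|_{\mathcal C}=\sup_{\z,\ell}\frac1{\sigma(I_{\z,\ell})}
\int_{\hat I_{\z,\ell}}\kappa\,\frac{d\nu}\rho<\infty .$$
For bounded $\kappa$ it is enough to test small $\ell$. The next two lemmas are
standard (see \cite[Chapter 5]{Zh}), and we recall their proofs.

\begin{lem}\label{lem:LP}
If $F\in H^\infty$, then $|dF|_*$ is bounded and $|dF|_*^2$ is a Carleson density.
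\end{lem}

\begin{proof}
The first assertion is the Schwarz--Pick lemma. Let $F=\sum F_k$ be the
homogeneous expansion. Since
$|dF|_*^2=\rho\,(\sum|D_jF|^2-|\sum w_jD_jF|^2)$, orthogonality gives
$$\int_\B|dF|_*^2\,\rho^n\,d\lambda=\sum_{k\ge1}\frac{n^2k}{n+k}\|F_k\|_{H^2}^2
\le n^2\|F\|_\infty^2 .$$
Apply this to $F\circ\varphi$, where $\varphi$ is the involution of $\B$
exchanging $0$ and $(1-\ell)\z$, $\ell<1$, and use that
$\rho\circ\varphi\gtrsim\rho/\ell$ on $\hat I_{\z,\ell}$.
\end{proof}

\begin{lem}\label{lem:embed}
For $\psi_1,\psi_2\ge0$ on $\bB$,
$$\int_\B\bP\psi_1\,\bP\psi_2\;\kappa\,\frac{d\nu}\rho
\lesssim\|\kappa\|_{\mathcal C}\int_\bB M\psi_1\,M\psi_2\,d\sigma .$$
\end{lem}

\begin{proof}
By (A), there is $C$ such that $\bP\psi_1(w)\bP\psi_2(w)>Ct$ forces the ball
$I_{w/|w|,\,2(1-|w|)}$ to lie in $O_t=\{M\psi_1M\psi_2>t\}$. By Vitali's lemma,
these points $w$ are covered by the boxes over fixed dilates of a disjoint
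family of such balls. Hence they form a set of $\kappa\,d\nu/\rho$-measure
$\lesssim\|\kappa\|_{\mathcal C}\,\sigma(O_t)$. Now integrate in $t$.
\end{proof}

\subsection{Approximation along the radii}

\begin{prop}\label{prop:approx}
Let $u$ be the real part of a function in $H^\infty$ and let $\e>0$. There is a
real $\phi\in\mathcal C^\infty(\B)$ such that $|u-\phi|\le2\e$ and $|d\phi|_*$
is a bounded Carleson density.
\end{prop}

The function $\phi$ will stay at rest along each radius while it is within $\e$
of $u$, and will move towards $u$ otherwise.

\begin{proof}
The constants in this proof may depend on $u$ and $\e$. Write $w=e^{-y}\z$ with
$y>0$, $\z\in\bB$, and regard functions on $\B\setminus\{0\}$ as functions of
$(y,\z)$. Put $F_x=\frac d{dx}F(y,e^{ix}\z)|_{x=0}$. Then
$$u_{xx}+u_{yy}=0,\qquad y|F_x|+y|F_y|\le|dF|_*,$$
because $u$ is harmonic on complex lines and $|w|_w=|iw|_w=1/(2\sinh y)$.

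\smallskip
\emph{Step 1: definition of $\phi$.}
Choose $y_0$ so that $|u-u(0)|<\e$ for $|w|\le e^{-y_0}$. Let $\beta$ be the
smooth, odd, nondecreasing function that vanishes on $[-\e,\e]$ and equals
$Ke^{-1/(t-\e)}$ for $t>\e$. By Lemma~\ref{lem:LP} we can choose $K$ so that
$\beta(2\e)>\sup|yu_y|$. Note that $0\le\beta'\lesssim|\beta|^{1/2}\lesssim1$.
Put $\phi=u(0)$ for $|w|\le e^{-y_0}$, and for $0<y\le y_0$ define $\phi$ by
\begin{equation}\label{eqn:ode}
-y\,\phi_y=\beta(u-\phi),\qquad\phi(y_0,\z)=u(0).
\end{equation}
The solution exists on $(0,y_0]$, is smooth in $(y,\z)$, and is constant near
$y=y_0$. Thus $\phi\in\mathcal C^\infty(\B)$. The error $\omega=u-\phi$
satisfies $-y\omega_y=-yu_y-\beta(\omega)$, which is negative where
$\omega=2\e$ and positive where $\omega=-2\e$. Hence $|\omega|$ cannot reach
$2\e$ as $y$ decreases from $y_0$.

\smallskip
\emph{Step 2: the gradient of $\phi$.}
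Let $X$ be a real tangent vector to $\bB$ at $\z$. Differentiating
\eqref{eqn:ode} in $\z$ gives the linear equation
$$-y\,(X\phi)_y=\beta'(\omega)(Xu-X\phi),\qquad X\phi(y_0,\z)=0 .$$
As $\beta'\ge0$, variation of constants yields
$|X\phi(y,\z)|\le\int_y^{y_0}\beta'(\omega)|Xu|\,dt/t$, with the integrand
evaluated at $(t,\z)$. The Bergman length $N(y)$ of $e^{-y}X$ at $e^{-y}\z$
satisfies
$$N(y)^2=\frac{|X|^2}{e^{2y}-1}+\frac{|\ip X\z|^2}{(e^{2y}-1)^2},
\quad\text{so}\quad N(t)\le(y/t)^{1/2}N(y)\ \text{ for } t\ge y .$$
Moreover $|Xu|\le N|du|_*$ and
$\beta'(\omega)|du|_*\lesssim|\beta(\omega)|+|du|_*^2$. The radial direction is
orthogonal to these vectors $X$ in the Bergman metric, and the radial derivative
is given by \eqref{eqn:ode}. Therefore, for $y\le y_0$,
\begin{equation}\label{eqn:grad}
|d\phi|_*(y,\z)\lesssim|\beta(\omega(y,\z))|
+\int_y^{y_0}\Big(\frac yt\Big)^{1/2}\big(|\beta(\omega)|+|du|_*^2\big)(t,\z)\,\frac{dt}t .
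\end{equation}
In particular, $|d\phi|_*$ is bounded.

\smallskip
\emph{Step 3: the Carleson condition.}
Fix $\z_0\in\bB$ and $0<\tau<\ell\le y_0$. The function
$\chi(\z)=\min\{1,(2-|1-\ip\z{\z_0}|/\ell)_+\}$ equals $1$ on $I_{\z_0,\ell}$,
vanishes outside $I_{\z_0,2\ell}$, and satisfies $|\chi_x|\le1/\ell$. Put
$$\I[F]=\int_\bB\int_\tau^\ell F\,\chi\,\frac{dy}y\,d\sigma,\qquad
J=\I\big[|d\phi|_*\big]<\infty .$$
Since $d\nu/\rho\approx dy\,d\sigma/y$ for $y\le y_0$, it suffices to prove that
$J\lesssim\ell^n$ uniformly in $\tau$. Lemma~\ref{lem:LP} gives
$\I[|du|_*^2]\lesssim\ell^n$. Integrate \eqref{eqn:grad} and apply Fubini's
theorem. The part $t>\ell$ contributes $O(\ell^n)$, because $\beta$ and
$|du|_*$ are bounded. We obtain
\begin{equation}\label{eqn:J}
J\lesssim\ell^n+\I\big[|\beta(\omega)|\big].
\end{equation}
Next, $\e|\beta(\omega)|\le\omega\beta(\omega)$. By \eqref{eqn:ode} and
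$u_{xx}+u_{yy}=0$,
\begin{align*}
\frac{\omega\beta(\omega)}y&=\omega\omega_y-\omega u_y\\
&=\big(\tfrac12\omega^2-y\omega u_y\big)_y-\big(y\omega u_x\big)_x
+y\,(\omega_xu_x+\omega_yu_y).
\end{align*}
Integrate this against $\chi\,dy\,d\sigma$ over $(\tau,\ell)\times\bB$. The
functions $\omega$, $yu_y$ and $yu_x$ are bounded. So the first term gives
$O(\ell^n)$, and so does the second after the derivative is moved onto $\chi$.
The third is at most
$$\I\big[|du|_*^2\big]+\I\big[|du|_*|d\phi|_*\big]\lesssim\ell^n+(\ell^nJ)^{1/2},$$
by the Cauchy--Schwarz inequality and $|d\phi|_*^2\lesssim|d\phi|_*$. Together
with \eqref{eqn:J}, this gives $J\lesssim\ell^n+(\ell^nJ)^{1/2}$. Hence
$J\lesssim\ell^n$.
\end{proof}

\begin{cor}\label{cor:G}
If $g$ satisfies \eqref{eqn:corona}, there is a smooth $G:\B\to\C^m$ such that
$g\cdot G=1$, $|G|+|dG|_*$ is bounded, and $|\bar\p G|_*$ is a Carleson density.
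\end{cor}

\begin{proof}
Let $\delta=\inf|g|$. Applying Proposition~\ref{prop:approx} to the real and
imaginary parts of each $g_j$, we find $\phi:\B\to\C^m$ such that
$|g-\phi|\le\delta/2$ and $|d\phi|_*$ is a bounded Carleson density. Then
$|g\cdot\bar\phi|\ge\delta^2/2$, and we take $G=\bar\phi/(g\cdot\bar\phi)$.
Clearly $|dG|_*\lesssim|d\phi|_*+|dg|_*$. Since $\bar\p g=0$, we also have
$|\bar\p G|_*\lesssim|d\phi|_*$.
\end{proof}

\section{Necessary conditions on the corona problem}\label{sect:necessary}

The usual argument with point evaluations covers both scales at once.

\begin{prop}\label{prop:nec}
Let $X$ be one of the spaces $H^p(\theta)$ or $HM^{p,s}$. If $\M_g:X^m\to X$ is
onto, then \eqref{eqn:corona} holds.
\end{prop}

\begin{proof}
Let $\gamma(z)=\sup\{|f(z)|:\|f\|_X\le1\}$. It is positive because $1\in X$, and
finite because $X$ embeds in $H^1$. As $\M_g$ is bounded, the open mapping
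theorem gives $C$ such that each $f$ with $\|f\|_X\le1$ equals $\sum g_jf_j$
with $\sum\|f_j\|_X\le C$. Hence $\gamma(z)\le C|g(z)|\gamma(z)$, that is,
$|g(z)|\ge1/C$.
\end{proof}

\section{The corona problem for $m$ generators}\label{sect:division}

In this section $g$ satisfies \eqref{eqn:corona}, $G$ is given by
Corollary~\ref{cor:G}, and $f\in H^1$. All derivatives, and all integrals over
$\B$, are taken in the variable $w$.

\subsection{The Hefer matrix}
Put $w_t=(1-t)w+tz$, and let $h=h(w,z)$ be the $m\times n$ matrix with entries
$h_{jk}=\int_0^1(D_kg_j)(w_t)\,dt$. It is holomorphic in $(w,z)$, and
$h\,(z-w)=g(z)-g(w)$. The following estimate adapts Leibenson's solution of
Gleason's problem \cite[Section 6.6]{Ru}. Finer estimates of Hefer functions
appear in \cite{AC1}.

\begin{lem}\label{lem:hefer}
$|h\,v|\lesssim|v|_w/|W|$ for all $z,w\in\B$ and $v\in\C^n$.
\end{lem}

\begin{proof}
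Let $|v|_w=1$, $\alpha=\ip vz/\bar a$ and $v'=v-\alpha(z-w)$. Since
$$|\ip vz|\le|\ip vw|+|v||z-w|\le\rho(w)+(2\rho(w)|a|)^{1/2}\le4|a|,$$
we have $|\alpha|\le4$, and \eqref{eqn:W} gives $|v'|_w\lesssim1/|W|$. The
choice of $\alpha$ makes $\ip{v'}z=\alpha\rho(z)$. By concavity,
$\rho(w_t)\ge(1-t)\rho(w)+t\rho(z)$. Therefore
$$\frac{|v'|^2}{\rho(w_t)}\le\frac{|v'|_w^2}{1-t},\qquad
\frac{|\ip{v'}{w_t}|}{\rho(w_t)}\le|v'|_w+4,$$
and so $|v'|_{w_t}\lesssim(1-t)^{-1/2}/|W|$. As $g$ and $|dg|_*$ are bounded,
the lemma follows from
$$h\,v=\alpha\,(g(z)-g(w))+\int_0^1dg_{w_t}(v')\,dt .\qedhere$$
\end{proof}

\subsection{The division formula}
Let $E=g(z)\cdot G(w)$, which is bounded. Define $b,q\in\C^n$ by
$b=\bar w/\rho(w)$ and $q_k=\sum_jG_j(w)h_{jk}(w,z)$. Then
\begin{equation}\label{eqn:bq}
b\cdot(z-w)=1-1/W,\qquad q\cdot(z-w)=E-1 .
\end{equation}
The matrix $B=(\bar D_lb_k)$ is the matrix of the Bergman metric, that is,
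$\sum B_{kl}v_k\bar v_l=|v|_w^2$, and $\det B=\rho^{-n-1}$. Let
$A=(\bar D_lq_k)=(\sum_jh_{jk}\bar D_lG_j)$, and define $e_k=e_k(w,z)$ by
$$\det(tB+\tau A)=\det B\,\sum_{k=0}^nt^{n-k}\tau^ke_k .$$
Each $e_k$ is holomorphic in $z$, and $e_0=1$. In a basis that is orthonormal
for $|\cdot|_w$, the form $B$ becomes the identity, and by
Lemma~\ref{lem:hefer} the entries of the form $A$ are $O(|\bar\p G|_*/|W|)$.
Hence
\begin{equation}\label{eqn:ek}
|e_k|\lesssim|\bar\p G|_*^k\,|W|^{-k}.
\end{equation}

The next identity is a case of Berndtsson's formula \cite{Be}. We include a
proof, which uses the exponential weights of \cite{BA}.

\begin{prop}\label{prop:division}
There are constants $c_k=c_k(n)$ such that the linear operator
\begin{equation}\label{eqn:T}
\T_gf(z)=\sum_{k=0}^nc_k\int_\B f\,G\,E^{n-k}\,e_k\,W^{4n-k}\,d\lambda
\end{equation}
maps $H^1$ to holomorphic $\C^m$-valued functions and satisfies $g\cdot\T_gf=f$.
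\end{prop}

\begin{proof}
For $z$ in a compact subset of $\B$ we have $|W|\approx\rho$. By
\eqref{eqn:ek}, the integrands in \eqref{eqn:T} are then
$O(|f|\rho^{n-1})\,d\nu$. So $\T_gf$ is well defined and holomorphic.

Fix $z\in\B$ and $t>0$. The form
$$f(w)\,e^{\xi\cdot(z-w)}\,d\xi_1\wedge\dots\wedge d\xi_n\wedge dw_1\wedge\dots\wedge dw_n$$
is holomorphic of top degree on $\B\times\C^n$, hence closed. By
\eqref{eqn:bq}, its integral over the graph $\xi=tb(w)+\tau q(w,z)$,
$\tau\in\mathbb R$, is a dimensional constant times
$$e^{t-\tau}\int_\B f\,e^{-t/W+\tau E}\,\sum_{k=0}^nt^{n-k}\tau^ke_k\,d\lambda .$$
This quantity does not depend on $\tau$. Indeed, apply Stokes' theorem on
$[0,\tau]\times\{|w|\le r\}$. The lateral term tends to $0$ as $r\to1$, because
$\Re(1/W)\ge(1-|z|)/\rho$, while $f$, $b$, $q$ and the first derivatives of $b$
and $q$ grow at most like a power of $1/\rho$. Comparing with $\tau=0$, we get
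$$e^\tau\,t^n\int_\B f\,e^{-t/W}d\lambda
=\sum_{k=0}^nt^{n-k}\int_\B f\,e^{-t/W}\,\tau^ke^{\tau E}\,e_k\,d\lambda .$$
Differentiating $n+1$ times at $\tau=0$ gives
$$t^n\int_\B f\,e^{-t/W}d\lambda
=\sum_{k=0}^n\frac{(n+1)!}{(n+1-k)!}\,t^{n-k}\int_\B f\,e^{-t/W}E^{n+1-k}e_k\,d\lambda .$$
Now multiply by $t^{3n-1}$ and integrate over $t>0$, using
$\int_0^\infty t^{j-1}e^{-t/W}dt=(j-1)!\,W^j$. Fubini's theorem applies, since
$\int_0^\infty t^{j-1}|e^{-t/W}|\,dt\le C_z\,\rho^j$. By (B), the left side
becomes a positive multiple of $f(z)$. Thus
$$f(z)=\sum_{k=0}^nc_k\int_\B f\,E^{n+1-k}e_k\,W^{4n-k}\,d\lambda .$$
Every term contains the factor $E=g(z)\cdot G$, so the right side is
$g(z)\cdot\T_gf(z)$.
\end{proof}

\subsection{Estimates of $\T_g$}

\begin{lem}\label{lem:pointwise}
For $z\in\B$,
$$|\T_gf(z)|\lesssim\int_\B|f|\,\Big(|\bar\p G|_*+\frac{\rho(z)\rho(w)}{|a|^2}\Big)\,|W|^{2n}\,d\lambda .$$
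\end{lem}

\begin{proof}
The functions $G$, $E$, $W$ and $|\bar\p G|_*$ are bounded. So by
\eqref{eqn:ek}, the integrands in \eqref{eqn:T} with $1\le k\le n$ are
$O(|f|\,|\bar\p G|_*|W|^{2n})$.

The term $k=0$ is a multiple of $\int f\,\Phi\,W^{4n}d\lambda$, where
$\Phi=GE^n$ satisfies $|\Phi|\lesssim1$ and
$|\bar\p\Phi|_*\lesssim|\bar\p G|_*$. Let $Z=\sum_k(\bar z_k-\bar w_k)\bar D_k$.
From $Z\rho=\bar a-\rho$, $Za=\rho(z)-a$ and $Z\bar a=0$ we obtain
$$\sum_k\bar D_k\Big[(\bar z_k-\bar w_k)\frac{\rho^{3n}}{a^{4n}\,\bar a}\Big]
=\Big(3n-4n\,\frac{\rho(z)\rho(w)}{|a|^2}\Big)\frac{W^{4n}}{\rho^{n+1}} .$$
Multiply by $f\Phi$ and integrate by parts. There is no boundary term, thanks to
the factor $\rho^{3n}$, and $Zf=0$. Hence
$$3n\int_\B f\,\Phi\,W^{4n}d\lambda
=\int_\B f\,\Big(4n\,\frac{\rho(z)\rho(w)}{|a|^2}\,\Phi-\overline W\,Z\Phi\Big)W^{4n}d\lambda .$$
Finally, $|W||Z\Phi|\le|W|\,|z-w|_w\,|\bar\p\Phi|_*\lesssim|\bar\p G|_*$ by
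\eqref{eqn:W}.
\end{proof}

\begin{thm}\label{thm:key}
The operator $\T_g$ satisfies \eqref{eqn:key} for all $f\in H^1$, with a
constant that depends only on $n$ and $g$.
\end{thm}

\begin{proof}
If $z=r\z$, then $|a|\ge1-r|w|$ and $|1-\ip\z w|\le2|a|$. So
Lemma~\ref{lem:pointwise} gives
$$|\T_gf(r\z)|\lesssim\int_\B|f(w)|\,\frac{\rho(w)^n}{|1-\ip\z w|^{2n}}\,\kappa_r(w)\,\frac{d\nu(w)}{\rho(w)},$$
where
$$\kappa_r(w)=|\bar\p G|_*(w)+\frac{(1-r^2)\rho(w)}{(1-r|w|)^2}.$$
By Corollary~\ref{cor:G} and the bound $\int_0^1(1-r^2)(1-rt)^{-2}dt\le2$, we
have $\|\kappa_r\|_{\mathcal C}\lesssim1$ uniformly in $r$. Now Fubini's
theorem, the inequality $|f|\le\bP|f^*|$ and Lemma~\ref{lem:embed} give
$$\int_\bB|\T_gf(r\z)|\,\psi(\z)\,d\sigma(\z)
\lesssim\int_\B\bP|f^*|\;\bP\psi\;\kappa_r\frac{d\nu}\rho
\lesssim\int_\bB Mf^*\,M\psi\,d\sigma .\qedhere$$
\end{proof}

\section{End of the proof of Theorem \ref{thm:main}}\label{sect:end}

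Proposition~\ref{prop:nec} shows that each of (iii) and (v) implies (i). Assume
(i). Since $\M_g\T_gf=f$ on $H^1$, it remains to check that $\T_g$ is bounded on
both scales of spaces.

\subsection{Weighted Hardy spaces}
Let $1<p<\infty$ and $\theta\in\A_p$. By H\"older's inequality and (C), the
right side of \eqref{eqn:key} is at most a constant times
$\|f^*\|_{L^p(\theta)}\|\psi\|_{L^{p'}(\theta')}$. Taking the supremum over
$\psi$ and $r$, we get
\begin{equation}\label{eqn:weighted}
\|\T_gf\|_{H^p(\theta)}\le C\|f^*\|_{L^p(\theta)}\le C\|f\|_{H^p(\theta)},
\end{equation}
where $C$ depends only on $n$, $g$, $p$ and an upper bound for $\A_p(\theta)$.
This proves (ii).

\subsection{Morrey spaces}
The passage from weights to Morrey norms is classical (compare \cite{AM}), and
one explicit family of weights is enough. Let $f\in HM^{p,s}$. Then the
components of $\T_gf$ lie in $H^p$, by \eqref{eqn:weighted} with $\theta=1$. Fix
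$t$ with $n-sp<t<n$. Given $\z\in\bB$ and $0<\ell\le2$, put
$$\theta(\eta)=\big(\ell+|1-\ip\eta\z|\big)^{-t}.$$
We claim that $\A_p(\theta)$ is bounded independently of $\z$ and $\ell$.
Consider a ball $I=I_{\eta_0,R}$ with $R\le2$. If $R$ is less than a small fixed
multiple of $\ell+|1-\ip{\eta_0}\z|$, then $\theta$ is comparable to a constant
on $I$. Otherwise $\theta\gtrsim R^{-t}$ on $I$ and $I\subset I_{\z,CR}$, so
that $\int_I\theta\,d\sigma\lesssim R^{n-t}$ because $t<n$. In both cases the
mean of $\theta$ over $I$ is $\lesssim\inf_I\theta$, which proves the claim.

By \eqref{eqn:weighted} and a decomposition of $\bB$ into dyadic annuli
around $\z$,
\begin{align*}
\ell^{-t}\int_{I_{\z,\ell}}|(\T_gf)^*|^p\,d\sigma
&\lesssim\int_\bB|f^*|^p\,\theta\,d\sigma
\lesssim\sum_{k\ge0}(2^k\ell)^{-t}\int_{I_{\z,2^k\ell}}|f^*|^p\,d\sigma\\
&\le\|f\|_{M^{p,s}}^p\sum_{k\ge0}(2^k\ell)^{n-sp-t}
\lesssim\ell^{n-sp-t}\,\|f\|_{M^{p,s}}^p .
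\end{align*}
Radii $\ell>2$ add nothing to the Morrey norm. Hence
$\|\T_gf\|_{M^{p,s}}\lesssim\|f\|_{M^{p,s}}$, which proves (iv) and completes
the proof of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{Am} E. Amar, \emph{On the corona problem}, J. Geom. Anal. \textbf{1} (1991), 291--305.

\bibitem{An} M. Andersson, \emph{The $H^2$ corona problem and $\bar\p_b$ in weakly pseudoconvex domains}, Trans. Amer. Math. Soc. \textbf{342} (1994), 241--255.

\bibitem{AC1} M. Andersson and H. Carlsson, \emph{$H^p$-estimates of holomorphic division formulas}, Pacific J. Math. \textbf{173} (1996), 307--335.

\bibitem{AC2} M. Andersson and H. Carlsson, \emph{Estimates of solutions of the $H^p$ and BMOA corona problem}, Math. Ann. \textbf{316} (2000), 83--102.

\bibitem{AM} H. Arai and T. Mizuhara, \emph{Morrey spaces on spaces of homogeneous type and estimates for $\Box_b$ and the Cauchy--Szeg\H o projection}, Math. Nachr. \textbf{185} (1997), 5--20.

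\bibitem{Be} B. Berndtsson, \emph{A formula for interpolation and division in $\C^n$}, Math. Ann. \textbf{263} (1983), 399--418.

\bibitem{BA} B. Berndtsson and M. Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier \textbf{32} (1982), 91--110.

\bibitem{Cal} A. P. Calder\'on, \emph{Inequalities for the maximal function relative to a metric}, Studia Math. \textbf{57} (1976), 297--306.

\bibitem{Ca} L. Carleson, \emph{Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. \textbf{76} (1962), 547--559.

\bibitem{CFO} C. Cascante, J. F\`abrega and J. M. Ortega, \emph{The corona theorem for weighted Hardy and Morrey spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{13} (2014), 579--607. We refer to the version arXiv:1006.5298.

\bibitem{Da} B. E. J. Dahlberg, \emph{Approximation of harmonic functions}, Ann. Inst. Fourier \textbf{30} (1980), 97--107.

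\bibitem{Ga} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem{HMM} S. Hofmann, J. M. Martell and S. Mayboroda, \emph{Uniform rectifiability, Carleson measure estimates, and approximation of harmonic functions}, arXiv:1408.1447.

\bibitem{Ho} L. H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. \textbf{73} (1967), 943--949.

\bibitem{HR} T. Hyt\"onen and A. Ros\'en, \emph{Bounded variation approximation of $L_p$ dyadic martingales and solutions to elliptic equations}, arXiv:1405.2153.

\bibitem{KP} M. A. Krasnosel'ski\u{\i} and A. V. Pokrovski\u{\i}, \emph{Systems with hysteresis}, Springer, 1989.

\bibitem{Ru} W. Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, 1980.

\bibitem{Va} N. Th. Varopoulos, \emph{BMO functions and the $\bar\p$-equation}, Pacific J. Math. \textbf{71} (1977), 221--273.

\bibitem{Xi} X. Xing, \emph{The $H^p$-Corona theorem on bounded pseudoconvex domains with $C^2$ boundary}, arXiv:2611.30323.

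\bibitem{Zh} K. Zhu, \emph{Spaces of holomorphic functions in the unit ball}, Springer, 2005.

\end{thebibliography}

\end{document}
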